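\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Dh}{{\mathcal D}}
\newcommand{\Mh}{{\mathcal M}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Uh}{{\mathcal U}}
\newcommand{\Vh}{{\mathcal V}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ep}{\varepsilon}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\bn}{\par\medskip\refstepcounter{para}\noindent\thepara\ }
\newenvironment{stm}[1]{\noindent\textsc{#1:}\ \itshape}{\par}
\newenvironment{nproof}{\begin{trivlist}\item[]\textsc{Proof:}}
{\nobreak\hfill$\square$\end{trivlist}}

\begin{document}

\title{Unitary paths and $\Dh$-stability of $\Ch_0(X)$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Let $\Dh$ be a $K_1$-injective strongly self-absorbing $C^*$-algebra.
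We give a short proof of the theorem of Hirshberg, R{\o}rdam and Winter
that a separable $\Ch_0(X)$-algebra over a finite-dimensional space is
$\Dh$-stable precisely when its fibres are. The patching of approximately
multiplicative maps is replaced by a single product of unitaries. The
argument applies to every base space with property C, and it also gives
the trivialization theorem of D\u{a}d\u{a}rlat and Winter over such spaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The subject of this note is the passage of tensorial absorption from the
fibres of a $\Ch_0(X)$-algebra to the algebra itself. Following \cite{TW},
a separable unital $C^*$-algebra $\Dh \neq \mathbb{C}$ is called
\emph{strongly self-absorbing} if some isomorphism
$\Dh \to \Dh \otimes \Dh$ is approximately unitarily equivalent to the
first factor embedding. A $C^*$-algebra $A$ is \emph{$\Dh$-stable} if
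$A \cong A \otimes \Dh$. For the Jiang--Su algebra and for the Cuntz
algebras $\Oh_2$ and $\Oh_\infty$, this is a basic regularity condition in
the classification of nuclear $C^*$-algebras.

Hirshberg, R{\o}rdam and Winter proved in \cite[Theorem~4.6]{HRW} that, for
$K_1$-injective $\Dh$ and a locally compact metrizable space $X$ of finite
covering dimension, a separable $\Ch_0(X)$-algebra $A$ is $\Dh$-stable if
and only if all its fibres are. They reduce to compact $X$, then to a cube,
and then to an interval. Over the interval they patch completely positive
maps $\Dh \to A$ which are approximately unital, central and
multiplicative. Most of the work (\cite[Lemmas~4.4 and 4.5]{HRW}) is spent
on keeping these three properties: neighbouring maps are perturbed, and
then joined through auxiliary maps which almost commute with them. The
later proofs known to us, for group actions (\cite{FG}) and for inclusions
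(\cite[Proposition~4.27]{Sar}), take the same route.

We shall not construct any map from $\Dh$ to $A$. By the one-sided
intertwining argument, it is enough to find unitary multipliers of
$A \otimes \Dh$ which almost commute with given elements of
$A \otimes \be$ and conjugate given elements of $A \otimes \Dh$ almost into
$A \otimes \be$. In a $\Dh$-stable fibre such unitaries exist, and they are
connected to the unit. We lift the connecting paths, cut them off with
functions on $X$, and multiply the results. The product is again a unitary,
so there is no multiplicativity to check. Moreover, at each point of $X$
only one factor has to move the given elements into $A \otimes \be$; it is
enough that the later factors leave them there.

This proves the theorem (\ref{main}) for all dimensions at once, with $A$
possibly nonunital and $X$ possibly noncompact. We use neither the
Choi--Effros theorem, nor central sequence algebras, nor any permanence
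property of $\Dh$-stability. Apart from textbook material, the only input
consists of the three basic properties of $\Dh$ listed in \ref{D-facts}.
Finite dimension enters only through property C, which many
infinite-dimensional spaces also have. The trivialization theorem of
\cite{DW} follows in a few lines (\ref{trivial}). As far as we know, both
results are new for spaces with property C.

Several ingredients are borrowed. The intertwining argument goes back to
Elliott; see \cite[Proposition~2.3.5]{Ror}. Its version with paths is due
to Szab\'o, and \ref{def} and \ref{fibre} below are essentially the
nonequivariant case of \cite[Section~2]{Sza}. Running a path of unitaries
in $\Dh \otimes \Dh$ along a function is a device of \cite[Lemma~4.5]{HRW}
and of the extension theorems in \cite{Kir,TW}. Successive local
approximations, one for each colour of a cover which is chosen afterwards,
appear in \cite{Dad} and \cite[Section~2]{DW}, and our use of property C is
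modelled on Uspenskij's selection theorem (\cite{Usp}). What we add is the
observation that the intertwining condition, in its path form, can be
verified fibre by fibre (\ref{global}).

Section 1 collects the facts we need about $\Ch_0(X)$-algebras and open
covers. Section 2 contains the local-to-global argument, in which $\Dh$
plays no role. Section 3 applies it to $\Dh$-stability.

\section{$\Ch_0(X)$-algebras}

\noindent
Throughout, $X$ is a locally compact Hausdorff space. The material in this
section is standard.

\bn\label{basics}
A \emph{$\Ch_0(X)$-algebra} is a $C^*$-algebra $B$ together with a
nondegenerate $^*$-homomorphism from $\Ch_0(X)$ to the centre of the
multiplier algebra $\Mh(B)$. Its \emph{fibre} at $x$ is
$B_x = B/\Ch_0(X \setminus \{x\})B$. The quotient map extends to a unital
$^*$-homomorphism $\Mh(B) \to \Mh(B_x)$, written $m \mapsto m_x$, which
sends $f \in \Ch_0(X)$ to $f(x)\be$. If $B$ is separable, this extension is
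surjective (\cite[Proposition~3.12.10]{Ped}).

For $b \in B$, the function $x \mapsto \|b_x\|$ is upper semicontinuous,
vanishes at infinity, and has supremum $\|b\|$
(\cite[Proposition~C.10]{Wil}). For a compact set $L \subset B$, the
function $x \mapsto \max_{b \in L}\|b_x\|$ is upper semicontinuous as well,
since it is a uniform limit of maxima over finite subsets of $L$.

A \emph{$\Ch_0(X)$-subalgebra} of $B$ is a sub-$C^*$-algebra $A$ with
$\Ch_0(X)A \subset A$. We write $A_x$ for its image in $B_x$.

\bn\label{distance}
\begin{stm}{Lemma}
Let $A \subset B$ be a $\Ch_0(X)$-subalgebra, $b \in B$ and $\ep > 0$. If
for every $x \in X$ there is $a \in A$ with $\|(b-a)_x\| < \ep$, then
$\dist(b,A) \le \ep$.
\end{stm}

\begin{nproof}
Cover the compact set $Y = \{x \mid \|b_x\| \ge \ep\}$ by finitely many
open sets $W_i = \{x \mid \|(b-a_i)_x\| < \ep\}$ with $a_i \in A$. Take
positive $h_i \in \Ch_0(W_i)$ whose sum is at most $1$, and equal to $1$ on
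$Y$. For every $x$,
\[
\Big(b - \sum_i h_i a_i\Big)_x
= \sum_i h_i(x)(b-a_i)_x + \Big(1 - \sum_i h_i(x)\Big) b_x
\]
is a convex combination of elements of norm less than $\ep$.
\end{nproof}

\bn\label{paths}
By a \emph{unitary path} we mean a norm-continuous map $u$ from $[0,1]$ to
the unitary group of a unital $C^*$-algebra, \emph{with $u(0) = \be$}. For
a separable $\Ch_0(X)$-algebra $B$, such paths can be lifted and cut off.

(a) Every unitary path $w$ in $\Mh(B_x)$ lifts to a unitary path in
$\Mh(B)$. Indeed, as a unitary of $\Ch([0,1],\Mh(B_x))$, $w$ is connected
to the unit through the paths $t \mapsto w(st)$, $0 \le s \le 1$. It is
therefore a product of exponentials, and lifts to a unitary $u$ in
$\Ch([0,1],\Mh(B))$. Now replace $u$ by $u(0)^*u$.

(b) If $u$ is a unitary path in $\Mh(B)$ and $f \in \Ch_0(X)$ satisfies
$0 \le f \le 1$, then there is a unitary $u(f) \in \Mh(B)$ with
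\[
u(f)_x = u(f(x))_x \qquad (x \in X).
\]
Namely, take the image of $u$ under the unital $^*$-homomorphism
$\Ch([0,1]) \otimes \Mh(B) \to \Mh(B)$, $g \otimes m \mapsto g(f)m$, which
exists because $f$ is central. The formula holds for elementary tensors,
and hence for $u$.

\bn\label{propertyC}
The space $X$ has \emph{property C} (\cite{AG}) if, for every sequence
$\Uh_1,\Uh_2,\dots$ of open covers, there are families $\Vh_1,\Vh_2,\dots$
which together cover $X$, such that $\Vh_j$ consists of pairwise disjoint
open sets, each contained in a member of $\Uh_j$.

A metrizable space of covering dimension $n < \infty$ has property C.
Indeed, by Ostrand's theorem (\cite[Theorem~3.2.4]{Eng}), every open cover
of such a space is refined by an open cover which is a union of $n+1$
families of pairwise disjoint sets. Apply this to a common refinement of
$\Uh_1,\dots,\Uh_{n+1}$, and let $\Vh_j$ be empty for $j > n+1$.

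\bn\label{functions}
\begin{stm}{Lemma}
Let $X$ have property C, and let $Y \subset X$ be compact. Let
$I_1,I_2,\dots$ be disjoint finite sets, and for each $j$ let
$\{U_i\}_{i \in I_j}$ be open subsets of $X$ covering $Y$. Then there are
$n$ and functions $f_i \in \Ch_0(U_i)$ with $0 \le f_i \le 1$, for
$i \in I_1 \cup \dots \cup I_n$, such that $f_i f_{i'} = 0$ for distinct
$i,i'$ in the same $I_j$, and such that at each point of $Y$ some $f_i$
equals $1$.
\end{stm}

\begin{nproof}
Apply property C to the covers
$\Uh_j = \{U_i\}_{i \in I_j} \cup \{X \setminus Y\}$. By compactness,
$\Vh_1 \cup \dots \cup \Vh_n$ covers $Y$ for some $n$. Assign each member
of $\Vh_j$ which meets $Y$ to one index $i \in I_j$ such that $U_i$
contains it, and let $V_i \subset U_i$ be the union of the sets assigned to
$i$. The $V_i$ are disjoint within each $I_j$, and those with
$i \in I := I_1 \cup \dots \cup I_n$ cover $Y$. Take positive
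$h_i \in \Ch_0(V_i)$, $i \in I$, with sum $1$ on $Y$, and put
$f_i = \min\{1, |I| \, h_i\}$.
\end{nproof}

\section{Compressible inclusions}

\noindent
We give a condition on the fibres of an inclusion $A \subset B$ of
$\Ch_0(X)$-algebras which forces $A \cong B$. Note that for unitaries $v,w$
we have $\|v^*av - a\| = \|[v,a]\|$ and
$\|[vw,a]\| \le \|[v,a]\| + \|[w,a]\|$.

\bn\label{def}
\begin{stm}{Definition}
An inclusion $A \subset B$ of $C^*$-algebras is \emph{compressible} if, for
all finite sets $F \subset A$, $G \subset B$ and all $\ep > 0$, there is a
unitary path $u$ in $\Mh(B)$ such that
\[
\|[u(t),a]\| < \ep \quad\text{and}\quad \dist(u(1)^*bu(1),A) < \ep
\]
for $a \in F$, $b \in G$ and $t \in [0,1]$.
\end{stm}

\bn\label{intertwining}
The endpoints of such paths are what the one-sided intertwining argument
requires (cf.\ \cite[Proposition~2.3.5]{Ror}). We include the proof.

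\smallskip
\begin{stm}{Lemma}
Let $A \subset B$ be separable $C^*$-algebras. Suppose that, for all finite
sets $F \subset A$, $G \subset B$ and all $\ep > 0$, there is a unitary
$v \in \Mh(B)$ with
\begin{equation}\label{goal}
\|[v,a]\| \le \ep \quad (a \in F), \qquad
\dist(v^*bv,A) \le \ep \quad (b \in G).
\end{equation}
Then there are unitaries $w_k \in \Mh(B)$ such that
$\varphi(a) = \lim_k w_k a w_k^*$ defines an isomorphism
$\varphi \colon A \to B$.
\end{stm}

\begin{nproof}
Let $(a_i)$ and $(b_i)$ be dense sequences in $A$ and $B$, and put
$w_0 = \be$. Applying the hypothesis to
$G = \{w_{k-1}^* b_i w_{k-1} \mid i \le k\}$, choose successively unitaries
$w_k = w_{k-1}v_k$ and elements $a_{i,k} \in A$ such that
\[
\|w_k^* b_i w_k - a_{i,k}\| \le 2^{-k}
\quad\text{and}\quad \|[v_k,a_i]\| \le 2^{-k} \qquad (i \le k),
\]
and such that $\|[v_k,a_{i,l}]\| \le 2^{-k}$ for $i \le l < k$. The limit
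$\varphi(a)$ exists for each $a_i$, hence for all $a \in A$, and $\varphi$
is an isometric $^*$-homomorphism. It is surjective because
$\|\varphi(a_{i,k}) - b_i\| \le \sum_{l \ge k} 2^{-l}$ for all $k \ge i$.
\end{nproof}

\bn\label{local}
\begin{stm}{Lemma}
Let $A$ be a $\Ch_0(X)$-subalgebra of a separable $\Ch_0(X)$-algebra $B$,
and let $x \in X$ be such that $A_x \subset B_x$ is compressible. Let
$F \subset A$ be finite, $K \subset B$ compact and $\delta > 0$. Then there
are an open neighbourhood $U$ of $x$, a unitary path $u$ in $\Mh(B)$ and a
finite set $E \subset A$ such that, for every $y \in U$,
\begin{enumerate}
\item[(i)] $\|[u(t),a]_y\| < \delta$ for all $a \in F$ and $t \in [0,1]$;
\item[(ii)] for each $b \in K$ there is $e \in E$ with
$\|(u(1)^*bu(1) - e)_y\| < \delta$.
\end{enumerate}
\end{stm}

\begin{nproof}
Let $G$ be a finite $\delta/2$-dense subset of $K$. By compressibility and
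\ref{paths}(a), there are a unitary path $u$ in $\Mh(B)$ and elements
$e_b \in A$ such that the inequalities
\[
\|[u(t),a]_y\| < \delta, \qquad \|(u(1)^*bu(1) - e_b)_y\| < \delta/2
\]
hold at $y = x$ for all $a \in F$, $t \in [0,1]$ and $b \in G$. The
commutators $[u(t),a]$ form a compact subset of $B$, so by \ref{basics} all
these inequalities persist on an open neighbourhood $U$ of $x$. Put
$E = \{e_b \mid b \in G\}$.
\end{nproof}

We shall apply this lemma in rounds, each round covering the relevant part
of $X$. The cut-off functions are chosen only at the end, so we do not know
in advance where a path will be stopped. Each round is therefore asked to
move into $A$ everything which the earlier paths can produce at any time;
this is the compact set $K_j$ below. It is also asked to almost fix the
elements of $A$ at which earlier rounds have arrived; these lie in the
finite set $F_j$.

\bn\label{global}
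\begin{stm}{Proposition}
Let $X$ have property C, and let $A$ be a $\Ch_0(X)$-subalgebra of a
separable $\Ch_0(X)$-algebra $B$. If $A_x \subset B_x$ is compressible for
every $x \in X$, then there is a $\Ch_0(X)$-linear isomorphism $A \to B$.
\end{stm}

\begin{nproof}
Given finite sets $F \subset A$, $G \subset B$ and $\ep > 0$, we construct
a unitary $v$ satisfying \eqref{goal}. This suffices, since the isomorphism
of Lemma \ref{intertwining} is automatically $\Ch_0(X)$-linear. Put
$\delta_j = 2^{-j}\ep$ for $j \ge 1$, and let $Y$ be the compact set of all
$y \in X$ such that $\|b_y\| \ge \ep$ for some $b \in G$.

Start with $F_1 = F$ and $K_1 = G$. Given a finite set $F_j \subset A$ and
a compact set $K_j \subset B$, apply Lemma \ref{local} to
$(F_j,K_j,\delta_j)$ at each point of $Y$. Select finitely many of the
resulting triples $(U_i,u_i,E_i)$, indexed by a new set $I_j$, such that
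the $U_i$ cover $Y$. Put
\begin{align*}
F_{j+1} &= F_j \cup \textstyle\bigcup_{i \in I_j} E_i, \\
K_{j+1} &= K_j \cup
\{u_i(t)^* b u_i(t) \mid i \in I_j,\ t \in [0,1],\ b \in K_j\}.
\end{align*}
These sets are again finite and compact, respectively. Having done this for
all $j$, take $n$ and the functions $f_i$ from Lemma \ref{functions}, and
use \ref{paths}(b) to define unitaries
\[
v_j = \prod_{i \in I_j} u_i(f_i), \qquad v = v_1 v_2 \cdots v_n.
\]

At a point $y \in X$, at most one of the functions $f_i$, $i \in I_j$, is
nonzero. If there is none, then $(v_j)_y = \be$. If $f_i(y) \neq 0$, then
$y \in U_i$ and $(v_j)_y = u_i(f_i(y))_y$. Hence \ref{local}(i) gives
\begin{equation}\label{fix}
\|[v_j,a]\| \le \delta_j \qquad (a \in F_j).
\end{equation}
In particular, $\|[v,a]\| \le \delta_1 + \dots + \delta_n < \ep$ for
$a \in F$.

Now let $b \in G$ and $y \in X$. By Lemma \ref{distance}, it remains to
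find $e \in A$ with $\|(v^*bv - e)_y\| < \ep$. If $y \notin Y$, take
$e = 0$. If $y \in Y$, choose $j \le n$ and $i \in I_j$ with $f_i(y) = 1$,
so that $y \in U_i$ and $(v_j)_y = u_i(1)_y$. By the description of
$(v_1)_y,\dots,(v_{j-1})_y$ above and the definition of $K_2,\dots,K_j$,
there is $c \in K_j$ with
\[
\big((v_1 \cdots v_{j-1})^* \, b \, (v_1 \cdots v_{j-1})\big)_y = c_y.
\]
By \ref{local}(ii), there is $e \in E_i$ with
$\|(v_j^* c v_j - e)_y\| < \delta_j$. Since $e \in F_l$ for every $l > j$,
\eqref{fix} yields
\[
\|(v^*bv - e)_y\|
\le \|(v_j^* c v_j - e)_y\| + \|[v_{j+1} \cdots v_n, e]\|
< \delta_j + \dots + \delta_n < \ep,
\]
as required.
\end{nproof}

\section{$\Dh$-stability}

\noindent
It remains to see that $A \otimes \be \subset A \otimes \Dh$ is
compressible when $A$ is $\Dh$-stable, and to apply this to the fibres.

\bn\label{D-facts}
Let $\Dh$ be strongly self-absorbing and \emph{$K_1$-injective}; the latter
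means that every unitary of $\Dh$ with trivial $K_1$-class is homotopic to
the unit. We use the following facts.
\begin{enumerate}
\item[(a)] $\Dh$ is nuclear (\cite[Proposition~1.5 and Theorem~1.6]{TW}).
\item[(b)] $\Dh \cong \Dh^{\otimes\infty}$ (\cite[Corollary~1.11]{TW}).
\item[(c)] The flip on $\Dh \otimes \Dh$ is approximately implemented by
unitaries homotopic to the unit (\cite[Proposition~1.13]{TW}). Thus there
are unitary paths $z_k$ in $\Dh \otimes \Dh$ with
$z_k(1)^*(\be \otimes d)z_k(1) \to d \otimes \be$ for all $d \in \Dh$.
\end{enumerate}

\bn\label{fibre}
\begin{stm}{Lemma}
Let $\Dh$ be as in \ref{D-facts}. If $A$ is $\Dh$-stable, then
$A \otimes \be \subset A \otimes \Dh$ is compressible.
\end{stm}

\begin{nproof}
By \ref{D-facts}(b) we may assume that $A = C \otimes \Dh^{\otimes\infty}$
for some $C^*$-algebra $C$. Let
$\iota_k \colon \Dh \to \Mh(A)$ be the unital $^*$-homomorphism onto the
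$k$-th copy of $\Dh$. Consider the unitary paths
\[
u_k(t) = (\iota_k \otimes \id_{\Dh})(z_k(t))
\in \Mh(A) \otimes \Dh \subset \Mh(A \otimes \Dh).
\]
If $a \in C \otimes \Dh^{\otimes m} \subset A$ and $k > m$, then
$a \otimes \be$ commutes with every $u_k(t)$. So, for $d \in \Dh$,
\[
\|u_k(1)^*(a \otimes d)u_k(1) - a\iota_k(d) \otimes \be\|
\le \|a\| \, \|z_k(1)^*(\be \otimes d)z_k(1) - d \otimes \be\| \to 0.
\]
Such elements $a$ are dense in $A$, and $a\iota_k(d) \in A$. By linearity
and density,
\[
\sup_t \|[u_k(t), a \otimes \be]\| \to 0 \quad\text{and}\quad
\dist(u_k(1)^* b u_k(1), A \otimes \be) \to 0
\]
for all $a \in A$ and $b \in A \otimes \Dh$.
\end{nproof}

\bn\label{main}
\begin{stm}{Theorem}
Suppose that $\Dh$ is strongly self-absorbing and $K_1$-injective, and that
$X$ is a locally compact metrizable space of finite covering dimension or,
more generally, a locally compact Hausdorff space with property C. Then a
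separable $\Ch_0(X)$-algebra $A$ is $\Dh$-stable if and only if every fibre
$A_x$ is $\Dh$-stable. In this case there is a $\Ch_0(X)$-linear
isomorphism $A \cong A \otimes \Dh$.
\end{stm}

\begin{nproof}
By \ref{propertyC}, $X$ has property C in either case. Regard
$B = A \otimes \Dh$ as a $\Ch_0(X)$-algebra through the first factor. As
$\Dh$ is nuclear, $B_x = A_x \otimes \Dh$, and the $\Ch_0(X)$-subalgebra
$A \otimes \be$ has image $A_x \otimes \be$ in $B_x$.

If every $A_x$ is $\Dh$-stable, then every inclusion
$A_x \otimes \be \subset B_x$ is compressible by Lemma \ref{fibre}.
Proposition \ref{global} gives a $\Ch_0(X)$-linear isomorphism
$A \cong A \otimes \Dh$.

Conversely, if $A$ is $\Dh$-stable, then $A \otimes \be \subset B$ is
compressible by Lemma \ref{fibre}. The images of the paths in $\Mh(B_x)$
show that $A_x \otimes \be \subset B_x$ is compressible too, so
$A_x \cong A_x \otimes \Dh$ by Lemma \ref{intertwining}.
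\end{nproof}

\bn\label{trivial}
For finite-dimensional $X$, the following is the main theorem of \cite{DW}.

\smallskip
\begin{stm}{Corollary}
Let $\Dh$ be as in \ref{D-facts}, and let $X$ be a compact metrizable space
with property C. If $A$ is a separable unital $\Ch(X)$-algebra with all
fibres isomorphic to $\Dh$, then $A \cong \Ch(X) \otimes \Dh$ as
$\Ch(X)$-algebras.
\end{stm}

\begin{nproof}
No fibre is zero, so $\Ch(X)$ embeds in $A$, and $\Ch(X) \otimes \Dh$ is a
$\Ch(X)$-subalgebra of $A \otimes \Dh$. The inclusion of fibres at $x$ is
$\be \otimes \Dh \subset A_x \otimes \Dh$. This is isomorphic to
$\Dh \otimes \be \subset \Dh \otimes \Dh$, hence compressible by Lemma
\ref{fibre}. Proposition \ref{global} and Theorem \ref{main} now give
$\Ch(X)$-linear isomorphisms
$\Ch(X) \otimes \Dh \cong A \otimes \Dh \cong A$.
\end{nproof}

\bn
\textsc{Remark:} A metrizable space which is a countable union of
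finite-dimensional subspaces has property C (\cite{AG}). An
infinite-dimensional compact example is the one-point compactification of
the disjoint union of the cubes $[0,1]^n$. Some condition on $X$ is needed,
since both \ref{main} and \ref{trivial} fail over
$\prod_{\mathbb{N}} S^2$ by \cite[Example~4.7]{HRW}. The $K_1$-injectivity
of $\Dh$ was used only in \ref{D-facts}(c); by \cite{Win}, it is in fact
automatic.

\begin{thebibliography}{99}

\bibitem{AG}
D.~F. Addis and J.~H. Gresham, \emph{A class of infinite-dimensional
spaces. I. Dimension theory and Alexandroff's problem}, Fund. Math.
\textbf{101} (1978), 195--205.

\bibitem{Dad}
M.~D\u{a}d\u{a}rlat, \emph{Continuous fields of $C^*$-algebras over finite
dimensional spaces}, Adv. Math. \textbf{222} (2009), 1850--1881.

\bibitem{DW}
M.~D\u{a}d\u{a}rlat and W.~Winter, \emph{Trivialization of
$\Ch(X)$-algebras with strongly self-absorbing fibres}, Bull. Soc. Math.
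France \textbf{136} (2008), 575--606. Numbering as in arXiv:0705.1497.

\bibitem{Eng}
R.~Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.

\bibitem{FG}
M.~Forough and E.~Gardella, \emph{Equivariant bundles and absorption},
J. Noncommut. Geom. \textbf{19} (2025), 1219--1248.

\bibitem{HRW}
I.~Hirshberg, M.~R{\o}rdam, and W.~Winter, \emph{$\Ch_0(X)$-algebras,
stability and strongly self-absorbing $C^*$-algebras}, Math. Ann.
\textbf{339} (2007), 695--732. Numbering as in arXiv:math/0610344.

\bibitem{Kir}
E.~Kirchberg, \emph{Central sequences in $C^*$-algebras and strongly purely
infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer,
Berlin, 2006, pp.~175--231.

\bibitem{Ped}
G.~K. Pedersen, \emph{$C^*$-Algebras and their Automorphism Groups},
Academic Press, London, 1979.

\bibitem{Ror}
M.~R{\o}rdam, \emph{Classification of Nuclear, Simple $C^*$-algebras},
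Encyclopaedia Math. Sci., vol.~126, Springer, Berlin, 2002, pp.~1--145.

\bibitem{Sar}
P.~Sarkowicz, \emph{Tensorially absorbing inclusions of $C^*$-algebras},
arXiv:2211.14974.

\bibitem{Sza}
G.~Szab\'o, \emph{Strongly self-absorbing $C^*$-dynamical systems, III},
Adv. Math. \textbf{316} (2017), 356--380. Numbering as in arXiv:1612.02078.

\bibitem{TW}
A.~S. Toms and W.~Winter, \emph{Strongly self-absorbing $C^*$-algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029. Numbering as in
arXiv:math/0502211.

\bibitem{Usp}
V.~V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl.
\textbf{85} (1998), 351--374.

\bibitem{Wil}
D.~P. Williams, \emph{Crossed Products of $C^*$-Algebras}, Math. Surveys
Monogr., vol.~134, Amer. Math. Soc., Providence, 2007.

\bibitem{Win}
W.~Winter, \emph{Strongly self-absorbing $C^*$-algebras are
$\mathcal{Z}$-stable}, J. Noncommut. Geom. \textbf{5} (2011), 253--264.

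\end{thebibliography}

\end{document}
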